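\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hyperbolic area and the first variation of the Loewner energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Sung and Wang for the variation of the Loewner driving function and of the Loewner energy under quasiconformal deformations supported away from the curve. In the energy integral, the deformation adds an explicit term to the derivative of the driving function. We bound this term in $L^2$ by the growth of the hyperbolic area of the support along the Loewner flow. The bound replaces the large-time asymptotics of the Loewner chain and also gives an explicit quadratic error term.
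\end{abstract}

\section{Introduction}

Loewner's equation \cite{Loe} describes a simple curve by one real function, its driving function. The Dirichlet energy of this function, called the Loewner energy \cite{FS,W1,RW}, arose from the study of Schramm--Loewner evolution and turned out to be a K\"ahler potential on the Weil--Petersson Teichm\"uller space \cite{W2,TT}. Tangent vectors in Teichm\"uller theory are Beltrami differentials, so one wants to know how the driving function and its energy respond to them. Sung and Wang \cite{SW} answered both questions for differentials supported away from the curve. This paper gives a simpler proof of their two theorems.

The first concerns chords in the upper half-plane $\HH$ and assumes no regularity.

\begin{thm}[{\cite[Thm.\,1.1]{SW}}]\label{thm:chord}
Let $\eta$ be a capacity-parametrized simple chord in $(\HH;0,\infty)$, with Loewner maps $g_t$ and driving function $\lambda_t$. Let $\nu\in L^\infty(\HH)$ have compact support in $\HH\sm\eta$. For real $\eps$ with $\|\eps\nu\|_\infty<1$, let $\psi^\eps$ be the quasiconformal self-map of $\HH$ with Beltrami coefficient $\eps\nu$, normalized by $\psi^\eps(0)=0$ and $\psi^\eps(z)=z+O(1)$ at $\infty$. Then, for each $t$, the driving function and capacity function of $\psi^\eps\circ\eta$ satisfy
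\begin{align}
\lambda_t^\eps&=\lambda_t-\frac{2\eps}{\pi}\Re\int_\HH\nu(z)\Big(\frac{g_t'(z)^2}{g_t(z)-\lambda_t}-\frac1z\Big)\,\dd^2z+O(\eps^2),\label{eq:varlambda}\\
a_t^\eps&=t+\frac{\eps}{\pi}\Re\int_\HH\nu(z)\big(g_t'(z)^2-1\big)\,\dd^2z+O(\eps^2).\label{eq:vara}
\end{align}
\end{thm}

The second concerns the Loewner energy $I^L(\gamma)=\frac12\int\dot\lambda_t^2\,\dd t$ of a Jordan curve $\gamma$ in the sphere $\Chat$; we recall its definition in Section~\ref{sec:loop}. Let $h$ map each component of $\Chat\sm\gamma$ conformally onto a disk or a half-plane. Its Schwarzian derivative $\Sch h=h'''/h'-\frac32(h''/h')^2$ does not depend on the choice of $h$.

\begin{thm}[{\cite[Thm.\,1.4]{SW}}]\label{thm:loop}
Let $\gamma$ be a Jordan curve with $I^L(\gamma)<\infty$, and let $\mu\in L^\infty(\C)$ have compact support in $\Chat\sm\gamma$. For real $\eps$ with $k:=\|\eps\mu\|_\infty<1$, let $\omega^\eps$ be any quasiconformal map of $\Chat$ with Beltrami coefficient $\eps\mu$, and put $\gamma^\eps=\omega^\eps\circ\gamma$. Then
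\begin{equation}\label{eq:main}
\frac{\dd}{\dd\eps}\Big|_{\eps=0}I^L(\gamma^\eps)=-\frac4\pi\Re\int_{\C\sm\gamma}\mu(z)\,\Sch h(z)\,\dd^2z .
\end{equation}
More precisely, let $A$ be the area of the support of $\mu$ in the hyperbolic metric (of curvature $-1$) of $\Chat\sm\gamma$, and let $B=3A/(\pi(1-k))$. Then
\begin{equation}\label{eq:remainder}
\Big|I^L(\gamma^\eps)-I^L(\gamma)+\frac{4\eps}\pi\Re\int_{\C\sm\gamma}\mu\,\Sch h\,\dd^2z\Big|\le k^2B\Big(\sqrt{2I^L(\gamma)}+\frac B2\Big).
\end{equation}
\end{thm}

\begin{remark}
Formula \eqref{eq:main} is the result of Sung and Wang; the error bound \eqref{eq:remainder} is a by-product of our proof. Finite energy is implicit in their statement, and nothing is lost by assuming it. Indeed, \eqref{eq:remainder} applied to $(\omega^\eps)^{-1}$ shows that if $\gamma$ has infinite energy, then so does every $\gamma^\eps$.
\end{remark}

The proof in \cite{SW} differentiates Theorem~\ref{thm:chord} in $t$, which gives the variation of the energy of a proper subarc of $\gamma$. Much of the work lies in letting this arc exhaust the curve. That step uses a proof that both ends of a finite-energy loop have infinite capacity, asymptotics for the Loewner maps and their derivatives at both ends, Beurling's projection theorem, and Carath\'eodory's kernel theorem. Another route is to combine Wang's identity between $I^L$ and the universal Liouville action \cite{W2} with the Takhtajan--Teo variational formula for that action \cite{TT}. Both are substantial theorems.

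We use none of these results. We keep $\eps$ fixed and start from an exact formula for the whole curve,
\[
I^L(\gamma^\eps)=\frac12\int(\dot\lambda_t+\delta_t)^2\,\dd t ,
\]
in which $\delta_t$ is a Cauchy transform evaluated at one point. Let $A_t$ be the hyperbolic area of the support of $\mu$ in the sphere slit along $\gamma$ up to time $t$. Our main observation is that, as $\eps\to0$ and uniformly in $t$,
\[
\delta_t^2\lesssim\eps^2A_t\dot A_t\qquad\text{and}\qquad(\delta_t-\eps v_t)^2\lesssim\eps^4A_t\dot A_t ,
\]
where $\eps v_t$ is the linear part of $\delta_t$. The right-hand sides are total derivatives, and $A_t\le A$ by the Schwarz lemma. So $\delta=\eps v+O(\eps^2)$ in $L^2(\dd t)$, and it remains to expand the square and compute $\int\dot\lambda_tv_t\,\dd t$. For this last step we use the evolution equation for the Schwarzian found in \cite{SW}, and we obtain its limits at both ends of the curve from a single distortion inequality.

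The exact formula comes from the transformation rule for driving functions due to Lawler, Schramm and Werner \cite[\S5]{LSW}, which was applied to the energy in \cite{Dub,W1,W3}. We prove this rule and the evolution equation below, so the only inputs are textbook facts on Loewner's equation, the Beltrami equation and univalent functions. Among recent related works, Han and Jiang \cite{HJ} extend Theorem~\ref{thm:chord} to bounded differentials under a different normalization. Cai \cite{Cai} differentiates the driving function, with values in $L^2_{\rm loc}$, in Weil--Petersson directions. Lawler, Viklund, Wang and Wolfram \cite{LVWW} use the Brownian loop measure to reprove a consequence of the variational formula for $C^{3,\alpha}$ curves.

\section{Deformation of chords in the half-plane}

\subsection{Variation of the driving function}

Let $\eta:[0,T)\to\overline\HH$ be a simple chord from $0$ to $\infty$. The Loewner map $g_t:\HH\sm\eta(0,t]\to\HH$ is the conformal map with $g_t(z)=z+2a_t/z+O(z^{-2})$ at $\infty$. The capacity function $a_t$ is continuous and strictly increasing, and the driving function $\lambda_t=g_t(\eta(t))$ is continuous. In capacity parametrization, meaning $a_t=t$, Loewner's equation reads $\partial_tg_t=2/(g_t-\lambda_t)$. See \cite[\S4.1]{Law}.

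We need the following form of the measurable Riemann mapping theorem \cite[Ch.\,4--5]{AIM}. If $\sigma$ has compact support in $\C$ and $\|\sigma\|_\infty<1$, there is a unique quasiconformal map $P$ of $\C$ with $\bar\partial P=\sigma\,\partial P$ and $P(z)=z+O(1/z)$ at $\infty$. This \emph{principal solution} satisfies
\begin{equation}\label{eq:principal}
P(z)=z+\frac1\pi\int_\C\frac{\bar\partial P(u)}{z-u}\,\dd^2u,\qquad \|\partial P-1\|_2=\|\bar\partial P\|_2<\infty .
\end{equation}
Any other quasiconformal map of $\Chat$ with coefficient $\sigma$ is $P$ followed by a M\"obius map.

For $\sigma$ compactly supported in $\HH$, we write $P[\sigma]$ for the principal solution after extending $\sigma$ by $\sigma(\bar z)=\overline{\sigma(z)}$. By uniqueness, $P[\sigma]$ commutes with conjugation and preserves $\HH$. For a conformal map $\varphi$, define $\varphi_*\nu$ by $(\varphi_*\nu)\circ\varphi=\nu\,\varphi'/\overline{\varphi'}$. If $\psi$ has coefficient $\nu$, then $\psi\circ\varphi^{-1}$ has coefficient $\varphi_*\nu$.

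\begin{lem}\label{lem:L2}
Let $\nu$ be supported in a compact set $K\subset\C$, and let $\varphi$ map a neighborhood of $K$ conformally into $\HH$. Let $\eps\in\R$, $k=\|\eps\nu\|_\infty<1$ and $P=P[\eps\varphi_*\nu]$. Write $E$ for the union of $\varphi(K)$ and its mirror image in $\R$, and $|E|$ for its Euclidean area. If $q$ is continuous on $E$ with $q(\bar u)=\overline{q(u)}$, and $m=|E|^{1/2}\|q\|_{L^2(E)}$, then
\[
\Big|\int_E q\,\bar\partial P\,\dd^2u\Big|\le\frac{km}{1-k},\qquad
\Big|\int_E q\,\bar\partial P\,\dd^2u-2\eps\Re\int_K\nu\,(q\circ\varphi)\,\varphi'^2\,\dd^2z\Big|\le\frac{k^2m}{1-k}.
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the coefficient of $P$. Since $\bar\partial P-\sigma=\sigma(\partial P-1)$, \eqref{eq:principal} gives $\|\bar\partial P-\sigma\|_2\le k\|\bar\partial P\|_2$. As $\|\sigma\|_2\le k|E|^{1/2}$, it follows that $\|\bar\partial P\|_2\le k|E|^{1/2}/(1-k)$. Now apply the Cauchy--Schwarz inequality, noting that $\int_E q\sigma\,\dd^2u=2\eps\Re\int_K\nu\,(q\circ\varphi)\,\varphi'^2\,\dd^2z$ by symmetry and a change of variables.
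\end{proof}

We now write the deformed Loewner maps $g_t^\eps$ in terms of principal solutions. The factorization appears, with other normalizations, in \cite{SW,HJ}.

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
Let $P_t=P[\eps(g_t)_*\nu]$. By \eqref{eq:principal}, $P_t(z)=z+b_t/z+O(z^{-2})$ with $b_t=\frac1\pi\int\bar\partial P_t\,\dd^2u$. Also $\psi^\eps=P_0-P_0(0)$. The map $P_t\circ g_t-P_0(0)$ has the same coefficient as $\psi^\eps$, sends $\HH\sm\eta(0,t]$ onto $\HH$, and equals
\[
\psi^\eps(z)+\frac{2t+b_t-b_0}{\psi^\eps(z)}+O(z^{-2})
\]
near $\infty$. It is therefore $g_t^\eps\circ\psi^\eps$. Hence
\[
\lambda_t^\eps=P_t(\lambda_t)-P_0(0),\qquad a_t^\eps=t+\tfrac12(b_t-b_0).
\]
By \eqref{eq:principal} and Lemma~\ref{lem:L2}, with $q(u)=1/(u-\lambda_t)$ and with $q=1$,
\[
P_t(\lambda_t)=\lambda_t-\frac{2\eps}\pi\Re\int_\HH\frac{\nu\,g_t'^2}{g_t-\lambda_t}\,\dd^2z+O(\eps^2),\qquad
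b_t=\frac{2\eps}\pi\Re\int_\HH\nu\,g_t'^2\,\dd^2z+O(\eps^2).
\]
Subtracting the same expansions at $t=0$ gives \eqref{eq:varlambda} and \eqref{eq:vara}.
\end{proof}

\subsection{Energy of the deformed chord}

The Loewner energy of a capacity-parametrized chord is $I^C(\eta)=\frac12\int_0^T\dot\lambda_t^2\,\dd t$ if $\lambda$ is locally absolutely continuous, and $+\infty$ otherwise. It is invariant under dilations. In the next statement, \eqref{eq:LSW} is the rule from \cite[\S5]{LSW}, and \eqref{eq:energyN} is the formula used in \cite[\S4.1]{W1} and \cite[\S3]{W3}.

\begin{prop}\label{prop:exact}
In the setting of Theorem~\ref{thm:chord}, suppose that $\lambda$ is locally absolutely continuous. Put $G_t=-1/(g_t-\lambda_t)$ and $Q_t=P[\eps(G_t)_*\nu]$. Then $t\mapsto Q_t(0)$ is continuous, and
\[
I^C(\psi^\eps\circ\eta)=\frac12\int_0^T\big(\dot\lambda_t+6Q_t(0)\big)^2\,\dd t .
\]
\end{prop}

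\begin{proof}
Let $\chi_t=g_t^\eps\circ\psi^\eps\circ g_t^{-1}=P_t-P_0(0)$, so that $\lambda_t^\eps=\chi_t(\lambda_t)$. For $t$ near a given time, we can fix a closed disk $\Delta$, centered on $\R$, which contains $\lambda_t$ in its interior and such that $\chi_t$ is univalent on the concentric disk of twice the radius. The function $(t,w)\mapsto\chi_t(w)$ is continuous for $w\in\HH$. By Koebe's distortion theorem and Vitali's theorem, it is then continuous for $w\in\Delta$, together with its $w$-derivatives.

The deformed chord obeys Loewner's equation in its own capacity time $a_t^\eps$. The chain rule therefore gives, for $w\in\Delta\cap\HH$,
\begin{equation}\label{eq:chi}
\chi_t(w)-\chi_s(w)=\int_s^t\frac{2\,\dd a_r^\eps}{\chi_r(w)-\chi_r(\lambda_r)}-\int_s^t\frac{2\chi_r'(w)}{w-\lambda_r}\,\dd r .
\end{equation}
By symmetry and continuity this holds on all of $\partial\Delta$. Integrate it around $\partial\Delta$. The left side gives zero, so the residues at $\lambda_r$ cancel, that is, $\dd a_r^\eps=\chi_r'(\lambda_r)^2\,\dd r$. The right side of \eqref{eq:chi} is then $\int_s^tR_r(w)\,\dd r$, where
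\[
R_r(w)=\frac{2\chi_r'(\lambda_r)^2}{\chi_r(w)-\chi_r(\lambda_r)}-\frac{2\chi_r'(w)}{w-\lambda_r}
\]
is holomorphic on $\Delta$, with $R_r(\lambda_r)=-3\chi_r''(\lambda_r)$ by Taylor expansion. By Cauchy's formula, $R$ is jointly continuous and $\partial_t\chi_t=R_t$ inside $\Delta$ as well. Thus $\chi$ is $C^1$ in $(t,w)$, the function $\lambda_t^\eps=\chi_t(\lambda_t)$ is locally absolutely continuous, and
\begin{equation}\label{eq:LSW}
\dot a_t^\eps=\chi_t'(\lambda_t)^2>0,\qquad\dot\lambda_t^\eps=\chi_t'(\lambda_t)\dot\lambda_t-3\chi_t''(\lambda_t).
\end{equation}
Changing to the capacity time of the deformed chord, we get
\begin{equation}\label{eq:energyN}
I^C(\psi^\eps\circ\eta)=\frac12\int_0^T\frac{(\dot\lambda_t^\eps)^2}{\dot a_t^\eps}\,\dd t=\frac12\int_0^T\Big(\dot\lambda_t-3\frac{\chi_t''(\lambda_t)}{\chi_t'(\lambda_t)}\Big)^2\dd t .
\end{equation}

Finally, $x\mapsto\chi_t(\lambda_t+x)$ fixes $\infty$ and has the same coefficient as $x\mapsto Q_t(-1/x)$. It is therefore an affine function of
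\[
\frac{-1}{Q_t(-1/x)-Q_t(0)}=x-Q_t(0)\,x^2+O(x^3).
\]
Hence $\chi_t''(\lambda_t)/\chi_t'(\lambda_t)=-2Q_t(0)$, which proves both claims.
\end{proof}

\section{Deformation of finite-energy Jordan curves}

\subsection{Loop driving function}\label{sec:loop}

We recall the definitions from \cite{RW,W2}. Let $\gamma:[T_-,T_+]\to\Chat$ be a Jordan curve with root $\gamma(T_-)=\gamma(T_+)$. For $T_-<t<T_+$, let $F_t$ map $D_t=\Chat\sm\gamma[T_-,t]$ conformally onto $\HH$, sending $\gamma(t)$ to $0$ and the root to $\infty$. (The map $F_t^2$ is called $H_t$ in \cite{SW}.) The scales of the maps $F_t$ and the parametrization of $\gamma$ can be chosen so that, for $s<t$,
\[
F_t\circ F_s^{-1}(w)=w-(\lambda_t-\lambda_s)+\frac{2(t-s)}w+O(w^{-2})\qquad\text{as }w\to\infty .
\]
This defines the driving function $\lambda$ up to an additive constant. Equivalently, for each $s$ the chord $\eta_s=F_s\circ\gamma(s+\cdot)$ is capacity-parametrized, with driving function $\lambda_{s+t}-\lambda_s$ and Loewner maps $F_{s+t}\circ F_s^{-1}+\lambda_{s+t}-\lambda_s$. The Loewner energy of $\gamma$ is
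\[
I^L(\gamma)=\lim_{s\downarrow T_-}I^C(\eta_s)=\frac12\int_{T_-}^{T_+}\dot\lambda_t^2\,\dd t .
\]
Whether $T_\pm$ are finite plays no role below. The curve $\gamma^\eps$ inherits its root and orientation from $\gamma$. The energy does not depend on these choices \cite{W1,RW}, but we do not use this fact.

Every quantity in Theorem~\ref{thm:loop} is unchanged when $\gamma$ and $\mu$ are transported by a M\"obius map. So from now on the root is $\infty$, and the support $K$ of $\mu$ is a compact subset of $\C\sm\gamma$. We assume $I^L(\gamma)<\infty$ and put $G_t=-1/F_t$, which also maps $D_t$ onto $\HH$. Loewner's equation gives, on $\C\sm\gamma$ and for almost every $t$,
\begin{equation}\label{eq:flow}
\partial_tF_t=\frac2{F_t}-\dot\lambda_t,\qquad\partial_t\log F_t'=-\frac2{F_t^2}.
\end{equation}

\subsection{Hyperbolic area and the Schwarzian along the flow}

The following lemma is the key estimate. Its starting point \eqref{eq:rho} is the familiar evolution of the conformal radius under the Loewner flow; see for instance \cite[\S6]{RS}.

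\begin{lem}\label{lem:area}
Let $E_t$ be the union of $G_t(K)$ and its mirror image in $\R$, and let
\[
m_t=|E_t|^{1/2}\Big(\int_{E_t}|u|^{-2}\,\dd^2u\Big)^{1/2}.
\]
Then $\int_{T_-}^{T_+}m_t^2\,\dd t\le A^2/4$.
\end{lem}

\begin{proof}
The hyperbolic metric of $D_t$ has density $\rho_t=|F_t'|/\Im F_t=|G_t'|/\Im G_t$. By \eqref{eq:flow},
\begin{equation}\label{eq:rho}
\partial_t\log\rho_t=-\Re\frac2{F_t^2}+\frac2{|F_t|^2}=\frac{4(\Im F_t)^2}{|F_t|^4},
\qquad\text{so}\qquad
\partial_t\rho_t^2=\frac{8|F_t'|^2}{|F_t|^4}=8|G_t'|^2 .
\end{equation}
Let $A_t=\int_K\rho_t^2\,\dd^2z$. Integrating \eqref{eq:rho} over $K$ gives $\dot A_t=8|G_t(K)|=4|E_t|$. Moreover,
\[
\int_{E_t}|u|^{-2}\,\dd^2u\le2\int_{G_t(K)}(\Im u)^{-2}\,\dd^2u=2A_t .
\]
Hence $m_t^2\le\frac12A_t\dot A_t=\frac14\partial_t(A_t^2)$. Since $D_t$ contains both components of $\C\sm\gamma$, the Schwarz--Pick lemma gives $A_t\le A$. Now integrate in $t$.
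\end{proof}

Next we express $\Sch h$ as an integral along the curve. Identity \eqref{eq:dS} and the use of the Kraus--Nehari bound at $T_-$ are from \cite[Lemmas 3.9 and 3.10]{SW}. Schwarz reflection lets us treat $T_+$ in the same way.

\begin{lem}\label{lem:schwarzian}
For every $z\in\C\sm\gamma$, as an improper integral,
\[
\Sch h(z)=3\int_{T_-}^{T_+}\dot\lambda_t\,\frac{G_t'(z)^2}{G_t(z)}\,\dd t .
\]
\end{lem}

\begin{proof}
For a zero-free conformal map $u$, the chain rule gives $\Sch[u^2]=\Sch u-\frac32(u'/u)^2$. From \eqref{eq:flow} we compute
\[
\partial_t\Sch F_t=-\frac{12F_t'^2}{F_t^4},\qquad
\partial_t\frac{F_t'}{F_t}=-\frac{4F_t'}{F_t^3}+\dot\lambda_t\frac{F_t'}{F_t^2}.
\]
Thus $\Sch[F_t^2](z)$ is locally absolutely continuous in $t$, with
\begin{equation}\label{eq:dS}
\partial_t\Sch[F_t^2]=-3\dot\lambda_t\frac{F_t'^2}{F_t^3}=3\dot\lambda_t\frac{G_t'^2}{G_t}.
\end{equation}
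It remains to show that $\Sch[F_t^2](z)$ tends to $0$ as $t\downarrow T_-$ and to $\Sch h(z)$ as $t\uparrow T_+$.

Suppose $u$ is holomorphic, univalent and zero-free on a disk of radius $r$ about $w$. The Kraus--Nehari bound \cite[Ch.\,II]{Leh} gives $|\Sch u(w)|\le6/r^2$, and Koebe's one-quarter theorem gives $|u'(w)/u(w)|\le4/r$. Therefore
\begin{equation}\label{eq:distortion}
|\Sch[u^2](w)|\le30/r^2 .
\end{equation}
As $t\downarrow T_-$, the slit $\gamma[T_-,t]$ shrinks to $\infty$, so \eqref{eq:distortion} with $u=F_t$ gives the first limit.

For the second, let $\Omega$ be the component of $\C\sm\gamma$ containing $z$, and choose $h:\Omega\to\HH$ with $h(\infty)=\infty$. By Carath\'eodory's boundary theorems \cite[Ch.\,2]{Pom}, $h$ extends to a homeomorphism of the closures. Likewise $F_t^{-1}$ extends continuously to $\R\cup\{\infty\}$, sending $0$ and $\infty$ to the two ends of the slit. Consequently $u_t=F_t\circ h^{-1}$ maps $\HH$ univalently into $\HH$, and its cluster values at points of the open half-line $L_t=h(\gamma(T_-,t))$ lie in $\R\sm\{0\}$. By reflection, $u_t$ extends to a zero-free univalent function on $(\C\sm\R)\cup L_t$. As $t\uparrow T_+$, the half-lines $L_t$ exhaust $\R$, so \eqref{eq:distortion} applies at $h(z)$ with $r\to\infty$. Hence
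\[
\Sch[F_t^2](z)-\Sch h(z)=\Sch[u_t^2](h(z))\,h'(z)^2\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Variation of the loop energy}

\begin{proof}[Proof of Theorem~\ref{thm:loop}]
Fix $\eps$, and put $Q_t=P[\eps(G_t)_*\mu]$ and $\delta_t=6Q_t(0)$. For $s\in(T_-,T_+)$, let $F_s^\eps$ map $\omega^\eps(D_s)$ conformally onto $\HH$, sending $\gamma^\eps(s)$ to $0$ and the root to $\infty$. Then $F_s^\eps\circ\omega^\eps\circ F_s^{-1}$ is a quasiconformal self-map of $\HH$ fixing $0$ and $\infty$, with coefficient $\eps(F_s)_*\mu$. Up to a dilation, it is the map $\psi^\eps$ of Theorem~\ref{thm:chord} for $\eta=\eta_s$ and $\nu=(F_s)_*\mu$. By Proposition~\ref{prop:exact}, the chord $F_s^\eps\circ\gamma^\eps(s+\cdot)$ has energy $\frac12\int_s^{T_+}(\dot\lambda_t+\delta_t)^2\,\dd t$. Letting $s\downarrow T_-$ gives
\begin{equation}\label{eq:exact}
I^L(\gamma^\eps)=\tfrac12\|\dot\lambda+\delta\|^2,
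\end{equation}
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(T_-,T_+)$.

By \eqref{eq:principal}, $\delta_t=-\frac6\pi\int_{E_t}u^{-1}\,\bar\partial Q_t(u)\,\dd^2u$. Define
\[
v_t=-\frac{12}\pi\Re\int_K\mu\,\frac{G_t'^2}{G_t}\,\dd^2z .
\]
Lemma~\ref{lem:L2} with $\varphi=G_t$ and $q(u)=1/u$ gives
\[
|\delta_t|\le\frac{6k\,m_t}{\pi(1-k)},\qquad|\delta_t-\eps v_t|\le\frac{6k^2m_t}{\pi(1-k)} .
\]
Since $\|m\|\le A/2$ by Lemma~\ref{lem:area}, we have $\|\delta\|\le kB$ and $\|\delta-\eps v\|\le k^2B$. Expanding the square in \eqref{eq:exact}, we obtain
\[
\big|I^L(\gamma^\eps)-I^L(\gamma)-\eps\langle\dot\lambda,v\rangle\big|
=\big|\langle\dot\lambda,\delta-\eps v\rangle+\tfrac12\|\delta\|^2\big|
\le k^2B\,\|\dot\lambda\|+\tfrac12k^2B^2 .
\]
Finally, $2\int_K|G_t'^2/G_t|\,\dd^2z=\int_{E_t}|u|^{-1}\,\dd^2u\le m_t$, and $\dot\lambda\,m$ is integrable. So Fubini's theorem applies, and Lemma~\ref{lem:schwarzian} gives
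\[
\langle\dot\lambda,v\rangle=-\frac{12}\pi\Re\int_K\mu\int_{T_-}^{T_+}\dot\lambda_t\frac{G_t'^2}{G_t}\,\dd t\,\dd^2z=-\frac4\pi\Re\int_K\mu\,\Sch h\,\dd^2z .
\]
As $\|\dot\lambda\|^2=2I^L(\gamma)$, this proves \eqref{eq:remainder}, and hence \eqref{eq:main}.
\end{proof}

\section{Remarks and open questions}

The proof also controls deformations that are not infinitesimal. The triangle inequality in \eqref{eq:exact} gives, for every $k<1$,
\[
\Big|\sqrt{2I^L(\gamma^\eps)}-\sqrt{2I^L(\gamma)}\Big|\le\frac3\pi\,\frac{k}{1-k}\,A .
\]
The variational formula for the $\mathrm{SLE}_{8/3}$ loop measure in \cite[Cor.\,1.6]{SW} follows from \eqref{eq:main} and \cite[Thm.\,4.1]{W3}, as explained in \cite{SW}.

Our estimates depend on the support of $\mu$ only through its hyperbolic area. They do not reach the harmonic Beltrami differentials tangent to the Weil--Petersson Teichm\"uller space, which are square-integrable for the hyperbolic metric but whose supports have infinite area. It would be interesting to know whether $\|v\|$ is bounded by the Weil--Petersson norm of $\mu$, with a constant depending only on $I^L(\gamma)$, and whether the present method can be extended to that setting.

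\end{document}
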